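\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\scal}{scal}

\begin{document}

\title[Pinching by the average scalar curvature]{Sphere and almost flat theorems for manifolds pinched by the average scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

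\begin{abstract}
Yau asked whether scalar curvature can replace the upper sectional curvature bound in pinching theorems. We show that a bound on the \emph{average} $\av{R_0}$ of the normalized scalar curvature is already enough. Let $M^n$, $n\ge3$, be closed.
\begin{itemize}
\item[(1)] If $M$ is simply connected, $K\ge1$ and $\av{R_0}<1+\frac{2}{n(1+W_n)}$, where $W_n=\int_0^{\pi/2}\sin^nt\,dt$, then $M$ is homeomorphic to $S^n$.
\item[(2)] If $\diam M=1$, $K\ge-\eps(n)$ and $\av{R_0}\le\eps(n)$, then $M$ is diffeomorphic to an infranilmanifold.
\end{itemize}
No pointwise upper curvature bound and no lower volume bound is assumed. The margin in (1) is asymptotically two thirds of the one in Yau's conjecture. Statement (2) extends the Gromov--Ruh theorem, and it fails for $L^p$ averages with $p<1$. Both proofs rest on counting geodesics of index zero and one.
\end{abstract}

\maketitle

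\section{Introduction}

A pinching theorem identifies a manifold whose curvature is nearly constant. In positive curvature the model is the quarter-pinched sphere theorem of Berger \cite{Ber} and Klingenberg \cite{Kli}, whose differentiable form is due to Brendle and Schoen \cite{BS}. In zero curvature it is the almost flat manifold theorem of Gromov \cite{Gro} and Ruh \cite{Ruh}. In the arguments of Klingenberg and Gromov, the upper curvature bound keeps conjugate points away, so that homotopies can be lifted to a tangent space.

In Problem 12 of \cite{Yau}, Yau asked whether there are similar theorems in which the normalized scalar curvature $R_0$ takes the place of the maximal sectional curvature. Complex projective space suggests the following form of the question; see \cite{GX,CS}.

\begin{conj}[Yau]
A closed simply connected Riemannian manifold $M^n$ with $R_0<\left(1+\frac3{n-1}\right)K_{min}$ at every point is diffeomorphic to $S^n$.
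\end{conj}

We call the number added to $1$ in such a condition its \emph{margin}. Gu and Xu \cite{GX} proved a sphere theorem with margin $\frac6{n(n-1)}$. The margin $\frac{12}{n(n-1)}$, which is the conjectured one when $n=4$, appears in the paper of Cui and Sun \cite{CS}, who also credit it to Gu, Xu and Zhao; see also Li \cite{Li} and Ge \cite{Ge}. Li, Matinpour and Petersen \cite{LMP} recently showed that Yau's condition forces $M$ to be a rational homology sphere. Their argument does not detect torsion.

These proofs use algebraic inequalities at a point, where a lower sectional bound and an upper scalar bound together control the whole curvature tensor. In this paper we bound only one number from above, the average
$$
\av{R_0}=\frac1{\vol M}\int_MR_0 .
$$
The curvature may then be arbitrarily large, and the conjugate radius arbitrarily small. Put $W_n=\int_0^{\pi/2}\sin^nt\,dt$, so that $W_n<\sqrt{\pi/(2n)}$.

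\begin{theorem}\label{sphere}
Let $M^n$ $(n\ge3)$ be a closed simply connected Riemannian manifold with sectional curvature $K\ge1$. If
$$
\av{R_0}<1+\frac{2}{n(1+W_n)},
$$
then $\diam M>\pi/2$, and $M$ is homeomorphic to $S^n$.
\end{theorem}

\begin{rem}
Theorem \ref{sphere} does not settle Yau's conjecture. Its margin is $(2+o(1))/n$ instead of $3/(n-1)$, its lower curvature bound is a constant instead of a function, and it gives a homeomorphism. On the other hand, the margin exceeds $\frac{12}{n(n-1)}$ for all $n\ge10$, although only the average is bounded. In even dimensions $\mathbb CP^{n/2}$ shows that the margin can be improved at most by a factor $\frac32+o(1)$.
\end{rem}

The same argument gives a lower volume bound, which plays the role of Klingenberg's injectivity radius estimate.

\begin{theorem}\label{volume}
Let $M^n$ $(n\ge3)$ be closed and simply connected, with $K\ge1$. Then
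$$
\frac{\vol M}{\vol S^n}\ge1-\frac n2\big(\av{R_0}-1\big),
$$
with equality only for the unit sphere. The coefficient $n/2$ is optimal.
\end{theorem}

By the almost maximal volume theorem of Otsu, Shiohama and Yamaguchi \cite{OSY}, such an $M$ is therefore diffeomorphic to $S^n$ when $\av{R_0}\le1+\eps(n)$.

Our second main result answers Yau's question in zero curvature.

\begin{theorem}\label{flat}
For each $n\ge3$ there is $\eps(n)>0$ such that every closed Riemannian manifold $M^n$ with
$$
K\cdot(\diam M)^2\ge-\eps(n),\qquad \av{R_0}\cdot(\diam M)^2\le\eps(n)
$$
is diffeomorphic to an infranilmanifold.
\end{theorem}

An infranilmanifold is aspherical, so the splitting theorem of Cheeger and Gromoll gives the following consequence.

\begin{cor}
A closed manifold $M^n$ with $K\ge0$ is either flat or satisfies $\av{R_0}\cdot(\diam M)^2>\eps(n)$.
\end{cor}

The closest earlier result that we know is due to Chan and Lee \cite{CL}. They assume an almost nonnegative PIC1 bound (a sectional bound if $n=3$), and that $\int_0^{\diam M}r\av{|Rm|}_{B(x,r)}\,dr$ is small for every $x$. Here $\av{\cdot}_U$ is the average over $U$. Their hypothesis thus involves all points and all scales. Chen, Wei and Ye \cite{CWY} assume that the $L^{n/2}$ norm of the curvature is small relative to the Sobolev constant. Huang, Kong, Rong and Xu \cite{HKRX} assume almost nonnegative Ricci curvature and a noncollapsed universal cover. Example \ref{sharp} shows that in Theorem \ref{flat} one can neither pass to a Ricci lower bound nor lower the exponent of the average.

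Theorem \ref{flat} follows from a smoothing theorem, which allows any diameter and any amount of collapse.

\begin{theorem}\label{smooth}
For $n\ge3$ and $\alpha\in(0,1)$ there are $\eps,\tau\in(0,1)$ with the following property. Let $(M^n,g)$ be closed, with
\begin{equation}\label{H}
K\ge-\eps,\qquad \av{R_0}_{B(x,1)}\le\eps\quad\text{for all }x\in M.
\end{equation}
Then the Ricci flow starting at $g$ exists on $[0,\tau]$, and for $0<t\le\tau$ it satisfies
$$
|Rm_{g(t)}|\le\frac\alpha t,\qquad d_{g(t)}\le C(n)\big(d_g+\sqrt t\,\big).
$$
\end{theorem}

The idea of the proofs is as follows. If the average curvature is close to its lower bound, then geodesics of index one are rare, even when they are weighted by the Jacobian of the exponential map. By Morse theory, only such geodesics can join two components of a space of short paths. Hence few components are ever joined. This is an averaged form of Klingenberg's long homotopy lemma. It gives Theorems \ref{sphere} and \ref{volume} directly. Under \eqref{H} we upgrade it to an exact statement, and use that to build local covers of almost Euclidean volume.

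Several ingredients are classical. Counting geodesics by integrating the Jacobian goes back to Berger and Bott \cite{BB}; see also \cite{PP}. Averaging curvature along the geodesic flow goes back to Berger and Green \cite{Gre}, and Kwong \cite{Kw} used it to obtain upper volume bounds. The product formula in Lemma \ref{jac} is the Jost--Pais formula for a Birman--Schwinger operator; see \cite{Sim}. The local covers are modelled on Gromov's short homotopies \cite{Gro}.

Section 2 contains notation and the results that we quote. In Section 3 we estimate the Jacobian and prove Theorems \ref{sphere} and \ref{volume}. In Section 4 we construct the local covers and prove Theorems \ref{smooth} and \ref{flat}.

\section{Preliminaries}

Manifolds are connected and have no boundary, and $M$ is always closed. We write $R_0=\scal/(n(n-1))$ and normalize $|Rm|$ so that $|K|\le|Rm|$. The Euclidean unit ball has volume $\omega_n$. The letter $C$ denotes constants that depend only on $n$.

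For $v$ in the unit tangent bundle $SM$, let $\gamma_v$ be the geodesic with initial velocity $v$. The geodesic flow preserves the Liouville measure on $SM$, and the average of $Ric(v,v)$ over $S_pM$ is $(n-1)R_0(p)$. In a parallel orthonormal frame of $\gamma_v'^\perp$, let $\mathcal R(t)$ be the Jacobi operator, and let $A$ solve
$$
A''+\mathcal RA=0,\qquad A(0)=0,\quad A'(0)=I.
$$
Set $J_k(v,t)=|\det A(t)|$ if $\gamma_v|_{[0,t]}$ has Morse index $k$, and $J_k(v,t)=0$ otherwise.

For $p,q\in M$, let $N_k[a,b)$ be the number of geodesics from $p$ to $q$ with index $k$ and length in $[a,b)$. The area formula for $\exp_p$ gives
\begin{equation}\label{area}
\int_MN_k[a,b)\,dq=\int_{S_pM}\int_a^bJ_k(v,t)\,dt\,dv .
\end{equation}

Let $\Omega^a$ be the space of $H^1$ paths from $p$ to $q$ of length less than $a$. Two paths are \emph{$a$-homotopic} if they lie in the same path component of $\Omega^a$. We write $\gamma\sigma$ for $\gamma$ followed by $\sigma$, and $\bar\gamma$ for the reverse of $\gamma$. Reparametrization and cancellation of a subpath $\sigma\bar\sigma$ can be carried out without increasing length. Appending a path of length at most $\ell$ turns an $a$-homotopy into an $(a+\ell)$-homotopy. For $a\le b$ put
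$$
\beta(a,b)=\text{the number of components of $\Omega^b$ that meet $\Omega^a$}.
$$
Like $N_k$, this is a function of $p$ and $q$.

\begin{known}[Morse; see {\cite[\S\S16--17]{Mil}}]\label{morse}
Let $q\ne p$ be a regular value of $\exp_p$. Only finitely many geodesics from $p$ to $q$ have length below a given bound. For $0\le a<b\le\infty$, the space $\Omega^b$ is obtained from $\Omega^a$, up to homotopy, by attaching one $k$-cell for each geodesic of index $k$ with length in $[a,b)$.
\end{known}

This is usually stated for sublevel sets of the energy; parametrization by arclength gives the form above. A $0$-cell adds a component, a $1$-cell joins at most two components, and other cells do not affect components. Hence, for every $p$ and almost every $q$,
\begin{gather}
\beta(b,b)\ge\beta(a,a)+N_0[a,b)-N_1[a,b),\label{M1}\\
N_0[0,a)-N_1[0,b)\le\beta(a,b)\le N_0[0,a).\label{M2}
\end{gather}

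We also use the following theorems.

\begin{known}[Grove--Shiohama \cite{GS}]\label{GS}
A closed manifold with $K\ge1$ and diameter greater than $\pi/2$ is homeomorphic to a sphere.
\end{known}

\begin{known}[Gromov \cite{Gro}, Ruh \cite{Ruh}]\label{GR}
There is $\eps_0(n)>0$ such that a closed $n$-manifold with $|K|\cdot\diam^2\le\eps_0(n)$ is diffeomorphic to an infranilmanifold.
\end{known}

The next statement combines almost maximal volume rigidity, volume convergence and the Reifenberg theorem. All three are local results.

\begin{known}[Colding \cite{Col}, Cheeger--Colding {\cite[Appendix 1]{CC}}]\label{CC}
Let $(X_i,x_i)$ be pointed Riemannian $n$-manifolds with $Ric\ge-\eta_i$, where $\eta_i\to0$. Suppose that for each $r>0$ the ball $B(x_i,r)$ is relatively compact for large $i$, and that $\vol B(x_i,r)\to\omega_nr^n$. Then there are $r_i\to\infty$ and topological embeddings $f_i:B(x_i,r_i)\to\R^n$ with $f_i(x_i)=0$ such that:
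\begin{enumerate}
\item[(i)] $\sup_{x,y}\big||f_i(x)-f_i(y)|-d(x,y)\big|\to0$;
\item[(ii)] each compact subset of $\R^n$ lies in the image of $f_i$ for large $i$;
\item[(iii)] $(f_i)_*\vol$ converges weakly to Lebesgue measure.
\end{enumerate}
\end{known}

For a Ricci flow $g(t)$, a subscript $t$ refers to the metric $g(t)$.

\begin{known}[Hamilton, Perelman; see {\cite[Corollary 3.3]{ST}}]\label{shrink}
Let $g(t)$, $0\le t\le T$, be a Ricci flow, not necessarily complete, with $|Rm|\le1/t$. If $B_0(x,r)$ is relatively compact, then $B_t(x,r-C\sqrt t)\subset B_0(x,r)$.
\end{known}

\section{Sphere theorems for pinched average curvature}

We start with the estimate on which the whole paper depends. Suppose that $K\ge c$ for a constant $c$, and let $\sn$ solve $\sn''+c\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. Let $t>0$, with $t<\pi/\sqrt c$ if $c>0$. Define
$$
\rho(v)=Ric(v,v)-(n-1)c\ge0,\qquad
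\Lambda(v,t)=\int_0^t\frac{\sn(s)\sn(t-s)}{\sn(t)}\,\rho(\gamma_v'(s))\,ds .
$$

\begin{lem}\label{jac}
For all such $(v,t)$,
$$
J_0\le\sn^{n-1}(t),\qquad J_1\le\Lambda\sn^{n-1}(t),\qquad J_0-J_1\ge(1-\Lambda)\sn^{n-1}(t).
$$
\end{lem}

\begin{proof}
Put $Q=\mathcal R-cI\ge0$. On $H^1_0([0,t],\R^{n-1})$ the quadratic form $\int(|Y'|^2-c|Y|^2)$ defines an equivalent norm. With respect to this norm, $\int\langle QY,Y\rangle$ is represented by a compact nonnegative operator. Let $\mu_1\ge\mu_2\ge\cdots$ be its nonzero eigenvalues. The index of $\gamma_v|_{[0,t]}$ is the number of $\mu_j$ greater than $1$. We claim that
\begin{equation}\label{product}
\frac{\det A(t)}{\sn^{n-1}(t)}=\prod_j(1-\mu_j),\qquad\sum_j\mu_j=\Lambda .
\end{equation}

For $z\in\mathbb C$ let $A_z$ solve $A_z''+(c+zQ)A_z=0$ with the same initial values as $A$, and put $D(z)=\det A_z(t)/\sn^{n-1}(t)$. This is an entire function of order at most $1/2$, and $D(0)=1$. Variation of constants gives
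$$
\partial_zA_z(t)\big|_{z=0}=-\int_0^t\sn(t-s)\sn(s)\,Q(s)\,ds,
$$
so $D'(0)=-\Lambda$.

If $0\ne w\in\ker A_z(t)$, then $Y=A_zw$ vanishes at both ends, and
$$
0<\int(|Y'|^2-c|Y|^2)=z\int\langle QY,\bar Y\rangle .
$$
Thus the zeros of $D$ are the numbers $1/\mu_j$, and $\dim\ker A_z(t)$ is the multiplicity of the eigenvalue $1/z$.

To find the order of such a zero, take $w$ real. Differentiate the equation for $Y$ in $z$, pair it with $Y$, and integrate by parts. The result is
$$
\langle\partial_zA_z(t)w,\,A_z'(t)w\rangle=\int\langle QY,Y\rangle>0 .
$$
Since $A_z^TA_z'$ is symmetric, $A_z'(t)w$ is orthogonal to the image of $A_z(t)$. Hence $\partial_zA_z(t)$ induces an isomorphism from the kernel of $A_z(t)$ to its cokernel, and the order of the zero equals $\dim\ker A_z(t)$. Hadamard's factorization theorem now gives $D(z)=\prod_j(1-z\mu_j)$, which proves \eqref{product}.

If the index is $0$, all $\mu_j$ lie in $[0,1]$, so $1-\Lambda\le D(1)\le1$ and $D(1)\ge0$. If the index is $1$, then
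$$
|D(1)|=(\mu_1-1)\prod_{j\ge2}(1-\mu_j)\le\Lambda-1 .
$$
If the index is at least $2$, then $J_0=J_1=0$ and $\Lambda>2$. The three inequalities hold in each case.
\end{proof}

The right-hand sides in Lemma \ref{jac} are affine functions of the curvature, so they can be averaged. Theorems \ref{sphere} and \ref{volume} are two cases of the resulting inequality.

\begin{theorem}\label{tail}
Let $M^n$ $(n\ge3)$ be closed and simply connected with $K\ge1$, and put $\delta=\av{R_0}-1$. For $0\le a<\pi$,
$$
\frac1{\vol M}\int_M\vol\big(M\setminus B(p,a)\big)\,dp\ \ge\ n\omega_n\left[\Big(1-\frac{n\delta}2\Big)\int_a^\pi\sin^{n-1}t\,dt-\frac\delta2\,a\sin^{n-1}a\right].
$$
\end{theorem}

\begin{proof}
Fix $p$. Almost every $q$ is a regular value of $\exp_p$ and is not joined to $p$ by a geodesic of length exactly $\pi$. Every geodesic of length greater than $\pi$ has index at least $n-1\ge2$. Since $\Omega^\infty$ is connected, Theorem \ref{morse} gives $\beta(\pi,\pi)=1$. Also $\beta(a,a)\ge1$ when $d(p,q)<a$. So \eqref{M1} gives
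$$
N_0[a,\pi)-N_1[a,\pi)\le
\begin{cases}0,&d(p,q)<a,\\ 1,&d(p,q)\ge a.\end{cases}
$$
Integrate in $q$, and apply \eqref{area} and Lemma \ref{jac} with $c=1$:
\begin{equation}\label{atp}
\vol\big(M\setminus B(p,a)\big)\ge\int_{S_pM}\int_a^\pi\big(1-\Lambda(v,t)\big)\sin^{n-1}t\,dt\,dv .
\end{equation}
By invariance of the Liouville measure, the average of $\Lambda(\cdot,t)$ over $SM$ is
$$
(n-1)\delta\int_0^t\frac{\sin s\,\sin(t-s)}{\sin t}\,ds=\frac{(n-1)\delta}2\,(1-t\cot t).
$$
Integration by parts gives
$$
(n-1)\int_a^\pi(1-t\cot t)\sin^{n-1}t\,dt=n\int_a^\pi\sin^{n-1}t\,dt+a\sin^{n-1}a .
$$
Averaging \eqref{atp} over $p$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Wallis' identity says that $nW_nW_{n-1}=\pi/2$. So at $a=\pi/2$ the bracket in Theorem \ref{tail} equals
$$
W_{n-1}\Big(1-\frac{n\delta}2(1+W_n)\Big),
$$
which is positive by assumption. The bracket is then positive for some $a>\pi/2$ as well. Hence $\diam M>\pi/2$, and Theorem \ref{GS} applies.
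\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
The inequality is the case $a=0$ of Theorem \ref{tail}. If $K\not\equiv1$, then $0<\Lambda<1$ on a nonempty open set of pairs $(v,t)$. For these pairs $Q$ is nonzero on an interval, so there are infinitely many $\mu_j$, and $\prod(1-\mu_j)>1-\sum\mu_j$. The inequality is therefore strict. Finally, the sphere of constant curvature $1+\delta$ has volume ratio $(1+\delta)^{-n/2}=1-n\delta/2+O(\delta^2)$, so $n/2$ cannot be lowered.
\end{proof}

\section{Almost flat manifolds with pinched average curvature}

We first construct the local covers. Through Proposition \ref{cover}, we assume that $M$ satisfies \eqref{H} with $\eps$ small depending on $n$, and we put $\theta=\eps^{1/(n+1)}$.

\begin{lem}\label{good}
Every ball $B(x,\theta)$ contains a point $p$ such that
\begin{equation}\label{count}
\left|\int_M\beta(a,b)\,dq-\omega_na^n\right|\le C\theta\qquad\text{for all }0<a\le b\le8 .
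\end{equation}
\end{lem}

\begin{proof}
We use Lemma \ref{jac} with $c=-\eps$. The function $R_0+\eps$ is nonnegative, and its average over any unit ball is at most $2\eps$. By the Bishop--Gromov inequality, $B(x,9)$ is covered by $C$ unit balls, each of volume at most $C\theta^{-n}\vol B(x,\theta)$. Hence
$$
\int_{B(x,9)}(R_0+\eps)\le C\theta\vol B(x,\theta).
$$
For $0\le s\le8$, the time $s$ map of the geodesic flow preserves measure and sends unit vectors over $B(x,\theta)$ to unit vectors over $B(x,9)$. So some $p\in B(x,\theta)$ satisfies
$$
\int_{S_pM}\int_0^8\rho(\gamma_v'(s))\,ds\,dv\le C\theta .
$$
For this $p$ and $t\le8$ we have $\int_{S_pM}\Lambda(v,t)\,dv\le C\theta$. Moreover $|\sn^{n-1}(t)-t^{n-1}|\le C\eps$. Lemma \ref{jac} and \eqref{area} now give
$$
\left|\int_MN_0[0,a)\,dq-\omega_na^n\right|\le C\theta,\qquad\int_MN_1[0,8)\,dq\le C\theta ,
$$
and \eqref{count} follows from \eqref{M2}.
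\end{proof}

According to \eqref{count}, few classes of paths are identified as $b$ grows. The next lemma shows that, in a suitable range, none are. The reason is that one identification would produce many others by concatenation.

\begin{lem}\label{long}
Let $p$ satisfy \eqref{count}. If two paths starting at $p$ have length less than $1$ and are $6$-homotopic, then they are $5$-homotopic.
\end{lem}

\begin{proof}
Suppose that $\gamma_0,\gamma_1$ are such paths and are not $5$-homotopic. Let $\sigma$ be any path of length less than $1$ from $p$ to a point $q$. The path $\sigma^*=\gamma_1\bar\gamma_0\sigma$ also joins $p$ to $q$, and its length is less than $3$.

Appending $\bar\gamma_0\sigma$ to the given homotopy shows that $\sigma^*$ is $8$-homotopic to $\gamma_0\bar\gamma_0\sigma$, and hence to $\sigma$. But $\sigma^*$ is not $3$-homotopic to $\sigma$. If it were, appending $\bar\sigma\gamma_0$ and cancelling would give a $5$-homotopy from $\gamma_1$ to $\gamma_0$.

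Thus every component of $\Omega^8$ that meets $\Omega^1$ contains at least two components of $\Omega^3$. It follows that, for every $q$,
$$
\beta(3,3)\ge\beta(3,8)+\beta(1,8).
$$
Integrating and using \eqref{count}, we get $\omega_n\le3C\theta$. This is false for small $\eps$.
\end{proof}

\begin{prop}\label{cover}
For every $x\in M$ there are a Riemannian manifold $X$, a local isometry $\Pi:X\to M$ and a point $o\in\Pi^{-1}(x)$ such that the closed ball $\bar B(o,\frac12)$ is compact and
$$
\vol B(o,\tfrac12)\ge(1-C\theta)\,\omega_n2^{-n}.
$$
\end{prop}

\begin{proof}
Choose $p\in B(x,\theta)$ by Lemma \ref{good}. Let $X$ be the set of paths that start at $p$ and have length less than $1$, modulo $5$-homotopy. Let $\Pi$ be the endpoint map.

Write $\sigma_{qy}$ for the minimal geodesic between nearby points $q$ and $y$. A path $\gamma$ of length $\ell<1$ from $p$ to $q$ defines a section of $\Pi$,
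$$
s_\gamma(y)=[\gamma\sigma_{qy}],\qquad d(q,y)<\min\{1-\ell,\inj M\}.
$$
If two such sections agree at $y$, they agree at all $y'$ near $y$. Indeed, $\gamma\sigma_{qy'}$ is $5$-homotopic to $\gamma\sigma_{qy}\sigma_{yy'}$, and by compactness a $5$-homotopy remains one when a short enough segment is appended. The sections therefore form a smooth atlas on $X$, for which $\Pi$ is a local diffeomorphism.

The space $X$ is Hausdorff. Points in different fibres are separated by $\Pi$. If $\gamma_0$ and $\gamma_1$ both end at $q$ and $s_{\gamma_0}(y)=s_{\gamma_1}(y)$ for some $y$, then appending $\sigma_{yq}$ shows that they are $6$-homotopic. So $[\gamma_0]=[\gamma_1]$ by Lemma \ref{long}.

Give $X$ the pulled-back metric, and let $\hat p$ be the class of the constant path. Each path $\gamma$ from $p$ of length less than $1$ has the continuous lift $s\mapsto[\gamma|_{[0,s]}]$. Hence $X=B(\hat p,1)$, and $\exp_{\hat p}$ is defined on the open unit ball. By the Hopf--Rinow argument, each point of $X$ is joined to $\hat p$ by a minimal geodesic, and $\bar B(\hat p,r)$ is compact for $r<1$. The fibre over $q$ has $\beta(1,5)$ points, so $\vol X\ge\omega_n-C\theta$ by \eqref{count}. The Bishop--Gromov inequality then gives
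$$
\vol B(\hat p,\tfrac12-\theta)\ge(1-C\theta)\,\omega_n2^{-n}.
$$
Let $o$ be the class of a minimal geodesic from $p$ to $x$. Since $d(o,\hat p)<\theta$, it has the required properties.
\end{proof}

Next we pull the Ricci flow of $M$ back to $X$. The pseudolocality theorems of Perelman \cite{Per} and Tian--Wang \cite{TW} require a complete flow, whereas $X$ need not be complete; see \cite{Che} for a discussion of this issue. We prove directly the statement that we need. The idea of evolving almost isometric maps by a heat flow coupled to the Ricci flow is taken from \cite{DSS,LT}.

Let $\eta>0$. We consider smooth Ricci flows $(X,g(t))$, $0\le t\le T\le\eta$, with a point $o\in X$ such that
\begin{equation}\label{F}
\begin{gathered}
\bar B_0(o,\tfrac12)\text{ is compact},\qquad \vol_0B_0(o,\tfrac12)\ge(1-\eta)\,\omega_n2^{-n},\\
Ric_{g(0)}\ge-\eta,\qquad \scal_{g(t)}\ge-1,\qquad |Rm_{g(t)}|\le1/t .
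\end{gathered}
\end{equation}
The scalar curvature bound implies $d\!\vol_t\le e^t\,d\!\vol_0$.

\begin{lem}\label{dist}
Assume \eqref{F} with $\eta$ small depending on $n$. Suppose that a minimal $g(0)$-geodesic from $x$ to $y$ lies in $B_0(o,\frac14)$, and that $\inj_t\ge\sqrt t$ along it. Then $d_t(x,y)\le C(d_0(x,y)+\sqrt t)$.
\end{lem}

\begin{proof}
By subdividing, we may assume $d_0(x,y)\le\sqrt t$. Take points on the geodesic with mutual $g(t)$-distances at least $\sqrt t$. The $g(t)$-balls of radius $\sqrt t/2$ around them are disjoint, and each has volume at least $t^{n/2}/C$. By Theorem \ref{shrink} they lie in $B_0(x,C\sqrt t)$, whose $g(t)$-volume is at most $Ct^{n/2}$. So there are at most $C$ such points. The geodesic is therefore covered by $C$ balls of $g(t)$-radius $\sqrt t$. As it is connected, $d_t(x,y)\le C\sqrt t$.
\end{proof}

\begin{prop}\label{pseudo}
Let $\alpha\in(0,1)$. If $\eta$ is sufficiently small depending on $n$ and $\alpha$, then \eqref{F} implies
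\begin{equation}\label{G}
|Rm|(x,t)\le\alpha/t\qquad\text{and}\qquad\inj_t(x)\ge\sqrt t
\end{equation}
for all $x\in B_0(o,\eta^{1/4})$ and $0<t\le T$.
\end{prop}

\begin{proof}
Call $(x,t)$ \emph{bad} if \eqref{G} fails. Suppose that there are counterexamples $(X_i,g_i(t),o_i)$ with $\eta_i\to0$.

\smallskip
\emph{Step 1: a limit flow.} Start with a bad point $(x,t)$ such that $d_0(o_i,x)<\eta_i^{1/4}$. If there is a bad point $(y,s)$ with $s\le t/2$ and $d_0(x,y)\le\eta_i^{-1/4}\sqrt t$, move to it and repeat. All these points stay in $B_0(o_i,5\eta_i^{1/4})$. The process stops, because a smooth flow has no bad points on a compact set at very small times. Call the last point $(x_i,t_i)$.

Since $d_0(o_i,x_i)\to0$, the Bishop--Gromov inequality shows that $\vol_0B_0(x_i,r)/(\omega_nr^n)\to1$ uniformly for $r\le\frac14$. Rescale the flows parabolically so that $t_i$ becomes $1$. Then $(x_i,1)$ is bad, $\scal\ge-\eta_i$, and
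\begin{equation}\label{inj}
\inj_s\ge\sqrt s\quad\text{on }B_0(x_i,\eta_i^{-1/4})\quad\text{for }0<s\le\tfrac12 .
\end{equation}
Theorem \ref{CC} applies to $(X_i,g_i(0),x_i)$ and provides embeddings $f_i$.

By Theorem \ref{shrink}, each ball $B_t(x_i,r)$ is relatively compact for large $i$. Shi's local estimates, \eqref{inj} and Hamilton's compactness theorem \cite{Ham} give a subsequence that converges smoothly to a complete Ricci flow $(N,h(t),x_\infty)$, $0<t\le1$. It satisfies $|Rm|\le1/t$ and $\scal\ge0$. Let $\Phi_i$ be the embeddings of exhausting subsets of $N$ into $X_i$ that realize the convergence. We will show that $(N,h(1))$ is isometric to $\R^n$. This contradicts the badness of $(x_i,1)$.

\smallskip
\emph{Step 2: a map to $\R^n$.} For each fixed $t>0$, Theorems \ref{CC}(i) and \ref{shrink} give
$$
|f_i\Phi_i(x)-f_i\Phi_i(y)|\le d_{h(t)}(x,y)+C\sqrt t+o(1),
$$
uniformly on compact subsets of $N$. Since $t$ can be taken small, the maps $f_i\Phi_i$ are asymptotically equicontinuous. A subsequence converges locally uniformly to a continuous map $f:N\to\R^n$. It has the following properties for $0<t\le1$.
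\begin{enumerate}
\item[(a)] $|f(x)-f(y)|\le d_{h(t)}(x,y)+C\sqrt t$.
\item[(b)] $f_*\vol_{h(t)}$ is at most Lebesgue measure.
\item[(c)] Every continuous map $u:N\to\R^n$ with $\sup|u-f|<\infty$ is surjective.
\end{enumerate}
Property (a) is immediate. Property (b) follows from $d\!\vol_{g_i(t)}\le e^{\eta_i}d\!\vol_{g_i(0)}$ and Theorem \ref{CC}(iii).

To prove (c), let $D_r\subset\R^n$ be the closed ball of radius $r$ about $0$. By \eqref{inj} and Lemma \ref{dist}, the sets $f_i^{-1}(D_r)$ stay within bounded $g_i(\frac12)$-distance of $x_i$. So for large $i$ the continuous maps $w_i=\Phi_i^{-1}f_i^{-1}$ send $D_r$ into a fixed compact subset of $N$, and $fw_i$ tends uniformly to the identity. Thus $uw_i$ moves the points of $D_r$ by at most $L=\sup|u-f|+1$. By Brouwer's theorem its image contains $D_{r-L}$. As $r$ is arbitrary, (c) follows.

\smallskip
\emph{Step 3: the heat flow of $f$.} For $0<s\le t\le1$, let $P_{s,t}$ be the solution operator of $\partial_tw=\Delta_{h(t)}w$, acting on continuous functions of at most linear growth. The flow is complete and satisfies $|Rm|\le1/s$ on $[s,1]$, so three standard facts apply. First, $P_{s,t}$ does not increase the supremum norm. Second, it takes $1$-Lipschitz functions for $h(s)$ to $1$-Lipschitz functions for $h(t)$, because $(\partial_t-\Delta)|\nabla w|^2=-2|\nabla^2w|^2$. Third, if $t\le2s$, it changes a $1$-Lipschitz function by at most $C\sqrt s$.

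Let $e\in\R^n$ be a unit vector. By (a), $\langle f,e\rangle$ is within $C\sqrt s$ of the function
$$
x\longmapsto\inf_y\big(\langle f(y),e\rangle+d_{h(s)}(x,y)\big),
$$
which is $1$-Lipschitz for $h(s)$. Consequently
\begin{gather*}
|P_{s,t}f(x)-P_{s,t}f(y)|\le d_{h(t)}(x,y)+C\sqrt s,\\
|P_{s,t}f-f|\le C\sqrt s\qquad\text{if }t\le2s .
\end{gather*}
The second inequality gives $|P_{s,t}f-P_{2s,t}f|\le C\sqrt s$ for $t\ge2s$. Hence $P_{2^{-k},t}f$ converges uniformly as $k\to\infty$. The limit $u_t:N\to\R^n$ is a smooth solution of the heat equation. It is $1$-Lipschitz for $h(t)$, and $|u_t-f|\le C\sqrt t$. By (c), each $u_t$ is surjective.

\smallskip
\emph{Step 4: rigidity.} Let $\phi(z)=(1+|z|^2)^{-n}$ on $\R^n$, so that $|\nabla\phi|+|\nabla^2\phi|\le C\phi$. Define
$$
E(t)=\int_N\phi(u_t)\,d\!\vol_{h(t)}-\int_{\R^n}\phi .
$$
Since $\phi(u_t)\le e^{C\sqrt t}\phi(f)$, property (b) gives $E(t)\le C\sqrt t$.

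Let $j=|\det du_t|\le1$, and let $m(z)\ge1$ be the number of preimages of $z$ under $u_t$. By the area formula,
\begin{equation}\label{E}
E(t)=\int_N\phi(u_t)(1-j)\,d\!\vol_{h(t)}+\int_{\R^n}\phi\,(m-1),
\end{equation}
and both terms are nonnegative.

Put $G^{ab}=\langle\nabla u_t^a,\nabla u_t^b\rangle$. Then $(\partial_t-\Delta)(\phi\circ u_t)=-\phi_{ab}(u_t)G^{ab}$. The gradient of $\phi\circ u_t$ is integrable and $N$ is complete, so a cutoff argument shows that the Laplacian contributes nothing to the integral. The volume form is nonincreasing, because $\scal\ge0$. Hence, for $0<s<s'\le1$,
$$
E(s')-E(s)\le-\int_s^{s'}\!\!\int_N\phi_{ab}(u_t)G^{ab}\,d\!\vol_{h(t)}\,dt .
$$
The eigenvalues of $G$ are at most $1$ and their product is $j^2$. So they lie in $[j^2,1]$, and $|G-jI|\le C(1-j)$. Moreover, since $\int_{\R^n}\Delta\phi=0$,
$$
\int_N(\Delta\phi)(u_t)\,j\,d\!\vol_{h(t)}=\int_{\R^n}(\Delta\phi)\,(m-1).
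$$
Together with \eqref{E}, these facts give $E(s')\le E(s)+C\int_s^{s'}E\,dt$. Letting $s\to0$ and applying Gronwall's inequality, we find $E\equiv0$.

Therefore $j\equiv1$ and $G\equiv I$. So $u_1$ is a local isometry from the complete manifold $(N,h(1))$ to $\R^n$, and hence an isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Fix $\eta\in(0,1)$ for which Lemma \ref{dist} and Proposition \ref{pseudo} hold, and put $\tau=\eta$. Choose $\eps$ so small that $n(n-1)\eps\le\eta$ and that Proposition \ref{cover} holds with $C\theta\le\eta$. The Ricci flow $g(t)$ on $M$ has $\scal\ge-1$ by the maximum principle.

Let $T^*>0$ be the supremum of the times $T\le\tau$ such that the flow exists on $[0,T]$ and satisfies $|Rm|\le1/t$ there. For $x\in M$, take $\Pi:(X,o)\to(M,x)$ from Proposition \ref{cover}. For each $T<T^*$ the flow $\Pi^*g(t)$ satisfies \eqref{F}. So Proposition \ref{pseudo} gives $|Rm|(x,t)\le\alpha/t$ for all $x\in M$ and $t<T^*$. Since $\alpha<1$, the flow extends past $T^*$ and keeps the bound $|Rm|\le1/t$ for a short time. Thus $T^*=\tau$, and the curvature estimate holds on $(0,\tau]$.

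If $d_g(x,y)\le\sqrt t$, lift a minimal geodesic from $x$ to $y$ to a geodesic in $X$ starting at $o$. The lift is minimal and lies in $B_0(o,\eta^{1/4})$. By \eqref{G} and Lemma \ref{dist}, its endpoints are at distance at most $C\sqrt t$ at time $t$. Projecting to $M$ gives $d_{g(t)}(x,y)\le C\sqrt t$. The general distance estimate follows by subdivision.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
The constant $C=C(n)$ in Theorem \ref{smooth} does not depend on $\alpha$. Choose $\alpha\in(0,1)$ with $4C^2\alpha\le\eps_0(n)$. Let $\eps$ and $\tau$ be given by Theorem \ref{smooth}, and put $\eps(n)=\eps\tau$.

Scale $M$ so that $\diam M=\sqrt\tau$. Every unit ball is then all of $M$, and the hypotheses become \eqref{H}. The metric $g(\tau)$ has $|K|\le\alpha/\tau$ and diameter at most $2C\sqrt\tau$. By Theorem \ref{GR}, $M$ is diffeomorphic to an infranilmanifold.
\end{proof}

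\begin{exam}\label{sharp}
A Ricci-flat K3 surface shows that the lower bound on $K$ in Theorem \ref{flat} cannot be replaced by a lower bound on the Ricci curvature.

The exponent of the average is also optimal. Smooth the eight cone points of the surface of a cube at scale $r$, keeping $K\ge0$. The curvature is $O(r^{-2})$ and is supported on a set of area $O(r^2)$. Taking the product with a flat torus gives metrics on $S^2\times T^{n-2}$ with bounded diameter and $K\ge0$. For every $0<p<1$ they satisfy $\av{R_0^{\,p}}\to0$ as $r\to0$, but $S^2\times T^{n-2}$ is not an infranilmanifold.
\end{exam}

\end{document}
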